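\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\HL}{H_0^1(\Omega)\cap L^\infty(\Omega)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\smallbreak}

\begin{document}

\title[Multiplicity with a variable gradient coefficient]{Multiplicity for an elliptic problem with critical growth in the gradient and a vanishing or sign-changing gradient coefficient}
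\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$, we study
\[-\Delta u=(\lambda c_+(x)-c_-(x))u+\mu(x)|\nabla u|^2+h(x),\quad u\in\HL,\]
with $c_\pm,h\in L^q(\Omega)$, $q>N/2$, assuming that there is a solution for $\lambda=0$. For constant $\mu$, De Coster and Fern\'andez found two solutions for small $\lambda>0$. We prove this for every bounded $\mu\ge\mu_1>0$, with no ``thick zero set'' condition, and we characterize all the $\lambda>0$ for which there are two solutions. We also treat a class of sign-changing $\mu$, for which three solutions appear. When only $\mu\ge0$ is assumed, we show that Souplet's planar a priori bound fails in every dimension $N\ge3$. Nevertheless, two solutions exist for small $\lambda$ in all dimensions as soon as $\mu$ and $c_+$ are bounded away from zero on one common ball, and we find the exact blow-up rate of the second one.
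\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the number of solutions to the boundary value problem
\begin{equation}\tag{$P_\lambda$}\label{P}
-\Delta u=c_\lambda(x)u+\mu(x)|\nabla u|^2+h(x),\quad u\in\HL,
\end{equation}
where $c_\lambda:=\lambda c_+-c_-$. Our standing assumption is
\begin{equation}\tag{$A_1$}\label{A1}
\left\{\begin{aligned}
&\Omega\subset\R^N,\ N\ge2,\text{ is a bounded Lipschitz domain},\\
&c_+,\,c_-,\,h\in L^q(\Omega)\text{ for some }q>N/2,\quad \mu\in L^\infty(\Omega),\\
&c_+\gneqq0,\quad c_-\ge0,\quad c_+c_-\equiv0.
\end{aligned}\right.
\end{equation}

In the \textit{coercive case}, the existence theory goes back to Boccardo, Murat and Puel \cite{BMP88,BMP92}, and uniqueness was studied in \cite{BM,BBGK}. Uniqueness persists as long as $c_\lambda\le0$, see \cite{ADJT14,ADJT15}.

In the \textit{non-coercive case} $\lambda>0$, a second solution was found by Jeanjean and Sirakov \cite{JS} for $c_-\equiv0$ and $\mu$ constant. Still for $c_-\equiv0$, coefficients $\mu(x)\ge\mu_1>0$ were treated in \cite{ADJT15,DJ}, and fully nonlinear operators in \cite{NS}. When $c_\lambda$ changes sign, two kinds of results are known. If $\mu$ is a positive constant, the problem has a variational formulation. Improving on \cite{JRQ}, De Coster and Fern\'andez \cite[Theorem 1.3]{DF} proved in this case that, if $(P_0)$ has a solution, then \eqref{P} has two solutions for small $\lambda>0$. For variable $\mu$, De Coster, Fern\'andez and Jeanjean \cite{DFJ} obtained a priori bounds and multiplicity under a ``thick zero set'' condition: $c_-=0$ and $\mu\ge\mu_1>0$ in a neighbourhood of the support of $c_+$. See also \cite{RS} for operators in divergence form.

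Coefficients $\mu\ge0$ that vanish on part of the support of $c_+$ were considered by Souplet \cite{So}, for $c_-\equiv0$, $c_+$ bounded and $h\gneqq0$. For $N\le2$ he proved a priori bounds, and deduced multiplicity, assuming only that
\begin{equation}\label{ball}
\mu\ge\eta\ \text{ and }\ c_+\ge\eta\ \text{ on some ball of }\Omega,\text{ for some }\eta>0.
\end{equation}
For $3\le N\le5$ he needed further assumptions. He left open whether these are technical, and what happens for $N\ge6$.

We first remove both the constancy of $\mu$ and the thick zero set condition.

\begin{definition}
A \textit{weight} on a bounded domain $\omega$ is a finite product of functions $\dist(\cdot,Z)^\sigma$, where $\sigma\ge0$ and $Z\subset\R^N\setminus\omega$ is closed and non-empty. In particular, $1$ is a weight.
\end{definition}

We assume that there are $\mu_1>0$ and Lipschitz domains $\omega_1,\dots,\omega_l\subset\Omega$, $l\ge1$, with $c_+\not\equiv0$ in each of them, such that one of the following holds:
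\begin{gather}
\mu\ge\mu_1\text{ in each }\omega_i,\quad\text{and}\quad c_+=0\text{ a.e. outside }\textstyle\bigcup_i\omega_i;\tag{$M_1$}\label{M1}\\
\mu_1\rho_i\le\mu\le\rho_i/\mu_1\text{ in each }\omega_i\text{ for some weight }\rho_i,\quad\text{and}\quad\mu\le0\text{ a.e. outside }\textstyle\bigcup_i\omega_i.\tag{$M_2$}\label{M2}
\end{gather}

\begin{theorem}\label{th1}
Assume \eqref{A1} and either \eqref{M1} or \eqref{M2}, and suppose that $(P_0)$ has a solution. Then there exists $\Lambda>0$ such that \eqref{P} has at least two solutions for all $\lambda\in\,]0,\Lambda[$. Moreover, under \eqref{M1}, for any $0<\Lambda_1<\Lambda_2$ the solutions to \eqref{P} with $\lambda\in[\Lambda_1,\Lambda_2]$ are uniformly bounded from above.
\end{theorem}

\begin{cor}\label{cor1}
Assume \eqref{A1} and suppose that $(P_0)$ has a solution. If both $\mu$ and $-\mu$ satisfy \eqref{M2}, then \eqref{P} has at least three solutions for all small $\lambda>0$.
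\end{cor}

\begin{remark}\mbox{}
\begin{itemize}
\item[a)] Condition \eqref{M1} holds with $\omega_1=\Omega$ whenever $\mu\ge\mu_1$ in $\Omega$, so Theorem \ref{th1} contains \cite[Theorem 1.3]{DF}. It also holds under the assumptions of \cite[Theorem 1.1]{DFJ} and of \cite[Theorem 3]{So}. The latter thus extends to every dimension.
\item[b)] Corollary \ref{cor1} applies if $\partial\Omega$ is $\mathcal C^1$, $c_+>0$ a.e., and $\mu$ is a $\mathcal C^1$ function which changes sign in $\Omega$, with $0$ a regular value of $\mu$ and of $\mu|_{\partial\Omega}$. It also applies to $c_+\equiv1$ and $\mu=x_1x_2$ in the unit ball. We know of no earlier multiplicity result in which $\mu$ changes sign on the support of $c_+$.
\end{itemize}
\end{remark}

For uniformly positive $\mu$ we can treat the whole range $\lambda>0$.

\begin{theorem}\label{th2}
Assume \eqref{A1} with $\mu\ge\mu_1>0$ in $\Omega$, suppose that $(P_0)$ has a solution $u_0$, and let $\lambda>0$. Then \eqref{P} has at least two solutions if, and only if, it has an upper solution $\beta\in H^1(\Omega)\cap\mathcal C(\overline\Omega)$ which is not a solution.
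\end{theorem}

\begin{remark}
If $c_+u_0\lneqq0$, we can take $\beta=u_0$ for every $\lambda>0$. If $(P_{\overline\lambda})$ has a solution $u$ with $c_+u\gneqq0$, we can take $\beta=u$ for every $\lambda\in\,]0,\overline\lambda[$. This gives the two solutions of \cite[Theorems 1.4 and 1.5]{DF} for variable $\mu$ and less regular data. We do not discuss their ordering.
\end{remark}

One would like to replace the global conditions \eqref{M1} and \eqref{M2} by the local condition \eqref{ball}. As far as a priori bounds are concerned, this is impossible outside the plane.

\begin{theorem}\label{th3}
Let $N\ge3$ and $\Omega=B_1(0)$. There is a countable union $\omega\subset\Omega$ of disjoint open balls such that, for $c_+=\mu=h=\chi_\omega$ and $c_-\equiv0$, the problem $(P_0)$ has a solution and $(P_1)$ has a sequence of non-negative solutions $u_k$ with $\|u_k\|_\infty\to\infty$.
\end{theorem}

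Hence the additional assumptions of \cite{So} cannot be dropped, and \eqref{M1} cannot be weakened to ``$\mu\ge\mu_1$ on $\{c_+>0\}$''. Our last theorem shows that multiplicity survives this loss of compactness. Define
\[t^*:=\sup\{t\ge0:\ (P_0)\text{ with $h$ replaced by $h+tc_+$ has a solution}\}.\]

\begin{theorem}\label{th4}
Assume \eqref{A1} with $\mu\ge0$, and suppose that $(P_0)$ has a solution $u_0$. Then $t^*\in\,]0,+\infty]$ and:
\begin{itemize}
\item[i)] If $t^*<+\infty$, then for all small $\lambda>0$ the problem \eqref{P} has two solutions $u_{\lambda,1}$, $u_{\lambda,2}$ such that
\[\|u_{\lambda,1}-u_0\|_\infty\to0\quad\text{and}\quad\lambda\max_{\overline\Omega}u_{\lambda,2}\to t^*\qquad\text{as }\lambda\to0^+.\]
\item[ii)] If $u_n$ solves $(P_{\lambda_n})$, $\lambda_n\to0^+$ and $\max u_n\to+\infty$, then $\liminf\lambda_n\max u_n\ge t^*$.
\end{itemize}
Thus there are solutions whose maximum is of exact order $1/\lambda$ as $\lambda\to0^+$ if, and only if, $t^*<+\infty$.
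\end{theorem}

\begin{cor}\label{cor2}
Assume \eqref{A1} with $\mu\ge0$, and suppose that $(P_0)$ has a solution. If \eqref{ball} holds, and in particular if $\mu$ and $c_+$ are continuous with $\mu c_+\not\equiv0$, then $t^*<+\infty$ and \eqref{P} has at least two solutions for all small $\lambda>0$.
\end{cor}

\begin{remark}\mbox{}
\begin{itemize}
\item[a)] For constant $\mu$ and $c_-\equiv0$, the blow-up rate was studied in \cite[Section 5]{DJ}. The number $t^*$ plays the role of the ergodic constant of \cite{LL,BPT}.
\item[b)] We do not know whether \eqref{ball} alone gives a second solution when $\mu$ changes sign in an arbitrary way. For $\mu\ge0$, Theorem \ref{th4} does not decide the existence of a second solution when $t^*=+\infty$.
\end{itemize}
\end{remark}

Let us describe the proofs. We use the Leray--Schauder degree, as in \cite{ADJT15,DJ}. Two ideas for the a priori bounds come from \cite{So}: it is enough to estimate $c_+u$ in $L^s$ for some $s>N/2$, and weighted Hardy inequalities help to do so. The new point is that, tested against high powers of $u$, the gradient term dominates the zero order term whatever its sign. After normalization, a large solution is then close to a constant in every $L^p$, which is impossible where $c_+\not\equiv0$.

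For Theorem \ref{th4} we add a source $tc_+$ to the equation and, instead of bounding all solutions, we look for a single level $K>t^*$ that $\lambda\max u+t$ avoids for small $\lambda$. With each level that is not avoided we associate a subset of $\Omega$. Using convex combinations of upper solutions, a device familiar from \cite{BM}, we show that the sets associated with different levels are far apart. Hence only countably many levels are not avoided.

Section \ref{S2} contains the comparison principle and the degree computations. The a priori bounds are proved in Section \ref{S3} and applied in Section \ref{S4}. Theorems \ref{th3} and \ref{th4} are proved in Sections \ref{S5} and \ref{S6}.

\medbreak\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] $\chi_E$ is the characteristic function of $E$, $v^\pm=\max\{\pm v,0\}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $f\gneqq g$ if $f\ge g$ and $f\not\equiv g$.
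\item[2)] $X=\mathcal C(\overline\Omega)$, $Y(D)=H^1(D)\cap\mathcal C(\overline D)$ and $Y=Y(\Omega)$.
\item[3)] We assume $q<\infty$, without loss of generality, and fix $s$ with $N/2<s<\min\{q,N\}$.
\end{enumerate}

\section{Preliminaries}\label{S2}

We set
\[\A u:=-\Delta u+c_-u-\mu|\nabla u|^2-h,\]
so that \eqref{P} reads $\A u=\lambda c_+u$. Differential inequalities in an open set $D$ are understood against non-negative test functions in $H_0^1(D)\cap L^\infty(D)$. An upper solution to \eqref{P} satisfies $\A\beta\ge\lambda c_+\beta$ in $\Omega$ and $\beta\ge0$ on $\partial\Omega$. For $f\in L^s(\Omega)$, a \textit{solution} to $\A u=f$ is always taken in $\HL$. It then belongs to $Y$, see \cite[Chapter IV]{LU} and \cite[Lemma 2.1]{ADJT14}.

\begin{theorem}[{\cite{BMP88}, see \cite[Theorem 2.1]{DF}}]\label{BMP}
Let $f\in L^s(\Omega)$ and let $\alpha\le\beta$ in $Y$ satisfy $\A\alpha\le f\le\A\beta$ in $\Omega$ and $\alpha\le0\le\beta$ on $\partial\Omega$. Then $\A u=f$ has a solution with $\alpha\le u\le\beta$.
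\end{theorem}

The next lemma is a variant of \cite[Lemma 2.2]{ADJT14} which does not require $W^{1,N}_{loc}$ regularity. It uses only that $0\le c_-\in L^s(\Omega)$ and $h\in L^s(\Omega)$.

\begin{lemma}\label{comp}
Let $D\subset\Omega$ be open, $f\in L^s(D)$ and $u,v\in Y(D)$. If $\A u\le f\le\A v$ in $D$, then $u-v\le\max_{\partial D}(u-v)^+$ in $D$.
\end{lemma}

\begin{proof}
Otherwise, let $m=\max_{\overline D}(u-v)$ and fix $k_0$ with $\max_{\partial D}(u-v)^+<k_0<m$. The set $Z=\{u-v\ge k_0\}$ is compact in $D$. Both $w=u$ and $w=-v$ satisfy $-\Delta w\le\|\mu\|_\infty|\nabla w|^2+g$ for some $0\le g\in L^s(D)$. Let $B\Subset D$ be a ball on which the oscillation of $w$ is at most $\eta$, and let $\varphi\in H_0^1(B)\cap L^\infty(B)$. Testing with $(w-\inf_Bw)\varphi^2$, we get
\[\int|\nabla w|^2\varphi^2\le\eta\int\big(2|\nabla w||\varphi||\nabla\varphi|+\|\mu\|_\infty|\nabla w|^2\varphi^2+g\varphi^2\big).\]
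For small $\eta$ this gives $\int|\nabla w|^2\varphi^2\le C\eta\|\nabla\varphi\|_2^2$. By a partition of unity $\sum\zeta_i^2=1$ on $Z$, for every $\eps>0$ and every bounded $\varphi\in H^1(D)$ supported in $Z$,
\[\int(|\nabla u|+|\nabla v|)^2\varphi^2\le\eps\|\nabla\varphi\|_2^2+C_\eps\|\varphi\|_2^2.\]
Now take $\varphi=(u-v-k)^+$ with $k_0<k<m$. Subtracting the two inequalities yields
\[\|\nabla\varphi\|_2^2\le\|\mu\|_\infty\int(|\nabla u|+|\nabla v|)|\nabla\varphi|\varphi.\]
Hence $\|\nabla\varphi\|_2\le C\|\varphi\|_2$ with $C$ independent of $k$. We conclude as in \cite[Theorem 8.1]{GT}. Indeed,
\[\|\varphi\|_2\le C\|\nabla\varphi\|_{2N/(N+2)}\le C\,|\{k<u-v<m\}|^{1/N}\|\varphi\|_2,\]
and the measure tends to $0$ as $k\to m$. So $\varphi\equiv0$ for $k$ close to $m$, a contradiction.
\end{proof}

\begin{lemma}\label{ops}
Let $v_i\in Y$ and $f_i\in L^s(\Omega)$ satisfy $\A v_i\ge f_i$ in $\Omega$, $i=1,2$. Then:
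\begin{itemize}
\item[i)] $\A(v_1+C)\ge f_1$ for every constant $C\ge0$.
\item[ii)] $\A(\min\{v_1,v_2\})\ge f_1\chi_{\{v_1\le v_2\}}+f_2\chi_{\{v_1>v_2\}}$.
\item[iii)] If $\mu\ge0$ and $\theta\in[0,1]$, then $\A(\theta v_1+(1-\theta)v_2)\ge\theta f_1+(1-\theta)f_2$.
\item[iv)] If $\mu\ge0$, then $\A u=f_1$ has a solution.
\end{itemize}
\end{lemma}

\begin{proof}
Item i) follows from $c_-\ge0$, and iii) from the convexity of $|\cdot|^2$. For ii), let $\zeta=\min\{1,(v_1-v_2)^+/\eps\}$, test the two inequalities with $(1-\zeta)\varphi$ and $\zeta\varphi$, and add them. Drop the term $\int\varphi\nabla\zeta\cdot\nabla(v_2-v_1)\le0$ and let $\eps\to0$. For iv), let $w\in Y\cap H_0^1(\Omega)$ solve $-\Delta w+c_-w=h+f_1$, and apply Theorem \ref{BMP} to $w-C$ and $v_1+C$ with $C$ large.
\end{proof}

We use the fixed point operator of \cite{ADJT15}. For $g\in L^s(\Omega)$, the problem
\[-\Delta w+w-\mu|\nabla w|^2=g,\quad w\in\HL,\]
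has a solution $w=\K g$, which is unique by Lemma \ref{comp}. It is bounded in $\HL$ and in a H\"older space on $\overline\Omega$ in terms of $\|g\|_s$, see \cite{BMP92} and \cite[Chapter IV]{LU}. If $g_n\to g$, a subsequence of $\K g_n$ converges uniformly to some $w$. Testing with $\K g_n-w$ shows that it also converges in $H_0^1(\Omega)$, so $w=\K g$. Thus $\K:L^s(\Omega)\to X$ is completely continuous.

Let $F:X\to L^s(\Omega)$ be continuous and bounded on bounded sets. The solutions to $\A u=F(u)$ are the zeros of $u\mapsto u-\K((1-c_-)u+h+F(u))$. We write $\deg(F,\mathcal U)$ for the Leray--Schauder degree of this map on $\mathcal U$.

\begin{lemma}\label{index}\mbox{}
\begin{itemize}
\item[i)] If $f\in L^s(\Omega)$ and $\A u=f$ has a solution $U_f$, then it is unique, and $\deg(f,\mathcal U)=1$ for every bounded open set $\mathcal U\ni U_f$.
\item[ii)] Suppose that $(P_0)$ has a solution $u_0$, and let $\B=\{u\in X:\|u-u_0\|_\infty<1\}$. There exists $\eps_0>0$ such that $U_f$ exists and belongs to $\B$ whenever $\|f\|_s\le\eps_0$.
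\end{itemize}
\end{lemma}

\begin{proof}
i) Uniqueness follows from Lemma \ref{comp}. For $\tau\in[0,1]$, the equation
\[u=\K\big((1-c_-)(\tau u+(1-\tau)U_f)+h+f\big)\]
is solved by $U_f$. Its zero order coefficient is $1-\tau+\tau c_-\ge0$, so it has no other solution. For $\tau=0$ the right-hand side is constant, so the degree is $1$.

ii) By compactness and uniqueness for $(P_0)$, the equation $\A u=f$ has no solution on $\partial\B$ if $\|f\|_s$ is small. The homotopy $\tau f$ then gives $\deg(f,\B)=1$.
\end{proof}

From now on we suppose that $(P_0)$ has a solution $u_0$, and we set
\[L:=\|u_0\|_\infty+1,\qquad\Lambda_0:=\frac{\eps_0}{L\|c_+\|_s}.\]

\begin{prop}\label{degree}
Let $F$ be as above, with $\|F(u)\|_s\le\eps_0$ on $\overline\B$, and let $e\in L^s(\Omega)$. Let $\OO\supset\{0\}\times\B$ be a bounded, relatively open subset of $[0,+\infty[\times X$ whose relative boundary contains no solution $(t,u)$ to $\A u=F(u)+te$. Then $\A u=F(u)$ has a solution $u_1\in\B$ and a solution $u_2$ with $(0,u_2)\in\OO$ and $\|F(u_2)\|_s>\eps_0$.
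\end{prop}

\begin{proof}
By Lemma \ref{index}, any solution to $\A u=\tau F(u)$ with $\tau\in[0,1]$ and $\|F(u)\|_s\le\eps_0$ lies in $\B$. Hence $\deg(F,\B)=\deg(0,\B)=1$. The slices $\OO_t$ are empty for large $t$, so $\deg(F,\OO_0)=0$ by homotopy invariance. By excision there is a solution $u_2\in\OO_0\setminus\overline\B$, and necessarily $\|F(u_2)\|_s>\eps_0$.
\end{proof}

We shall mostly apply this to the family
\begin{equation}\tag{$P_{\lambda,t}$}\label{Pt}
\A u=c_+(\lambda u+t),\quad u\in\HL,\qquad t\ge0.
\end{equation}

\begin{cor}\label{two}
Let $0<\lambda\le\Lambda_0$, and let $\OO\supset\{0\}\times\B$ be bounded and relatively open in $[0,+\infty[\times X$. Suppose that its relative boundary contains no solution $(t,u)$ to \eqref{Pt} with $\min u>-L$. Then \eqref{P} has solutions $u_{\lambda,1}\in\B$ and $u_{\lambda,2}\in\OO_0$ with
\[\min u_{\lambda,2}>-L,\qquad\max u_{\lambda,2}>L\Lambda_0/\lambda.\]
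\end{cor}

\begin{proof}
Take $F(u)=\lambda c_+\max\{u,-L\}$ and $e=c_+$. A solution to $\A u=F(u)+te$ satisfies $\A u\ge f:=-\lambda Lc_+$, so $u\ge U_f>-L$ and $u$ solves \eqref{Pt}. Proposition \ref{degree} thus applies. Finally, $\|\lambda c_+u_{\lambda,2}\|_s>\eps_0$ gives $\|u_{\lambda,2}\|_\infty>L\Lambda_0/\lambda\ge L$.
\end{proof}

\section{A priori bounds}\label{S3}

In the next two statements, $\omega\subset\Omega$ is a Lipschitz domain, $d=\dist(\cdot,\partial\omega)$ and $\rho$ is a weight on $\omega$. Observe that $\rho$ is bounded, locally bounded away from zero, and satisfies $|\nabla\rho|\le C\rho/d$. We begin with an inequality of Hardy type, compare \cite[Proposition 2]{So}.

\begin{lemma}\label{hardy}
For $p>0$ and $\Phi\in H^1(\omega)$ we have
$\displaystyle\int_\omega\rho^p\Phi^2\le C\int_\omega\rho^pd^2\big(|\nabla\Phi|^2+\Phi^2\big).$
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to treat $\Phi$ supported in a small boundary chart, where $\omega$ lies above a Lipschitz graph. On a vertical line, let $x_\tau$ be the point at height $\tau$ above the graph, so that $\tau\le Cd(x_\tau)$. If $Z\cap\omega=\emptyset$ and $0<\tau'<\tau$, then
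\[\dist(x_{\tau'},Z)\le\dist(x_\tau,Z)+\tau\le C\dist(x_\tau,Z).\]
Thus $W(\tau)=\rho(x_\tau)^p$ satisfies $\int_0^\tau W\le C\tau W(\tau)$. An integration by parts gives $\int W\Phi^2\,d\tau\le C\int\tau W|\Phi||\partial_\tau\Phi|\,d\tau$. We conclude by the Cauchy--Schwarz inequality and Fubini's theorem.
\end{proof}

\begin{prop}\label{Lp}
Suppose that $c_+\not\equiv0$ in $\omega$. Let $\nu>0$, $0\le H\in L^q(\omega)$, $0<\Lambda_1\le\Lambda_2$ and $1\le p<\infty$. There exists $C>0$ such that $t+\|\rho w\|_{L^p(\omega)}\le C$ whenever $\lambda\in[\Lambda_1,\Lambda_2]$, $t\ge0$ and $0\le w\in Y$ satisfy
\begin{equation}\label{ineq}
-\Delta w\ge c_\lambda w+\nu\rho|\nabla w|^2+tc_+-H\quad\text{in }\omega.
\end{equation}
\end{prop}

\begin{proof}
We may assume $p>\max\{2,q'\}$. All integrals are over $\omega$. Set
\[\Phi=w^{p/2},\qquad Q=\int\rho^p\Phi^2=\int(\rho w)^p,\qquad J=\int\rho^pd^2|\nabla\Phi|^2.\]

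\step{1}{For every $\eps>0$ there exists $C_\eps$ such that $J\le\eps Q+C_\eps$.}
Let $V=\rho w+A$ with $A=\max\{1,2(p-2)/\nu\}$, and let $\varphi=\rho d^2V^{p-2}\in H_0^1(\omega)\cap L^\infty(\omega)$. Since $|w\nabla\rho|\le CV/d$, we have
\[\nabla\varphi=(p-2)\rho^2d^2V^{p-3}\nabla w+R,\qquad|R|\le C\rho dV^{p-2}.\]
Put $I=\int\rho^2d^2V^{p-2}|\nabla w|^2$. Testing \eqref{ineq} with $\varphi$ and using $(p-2)/V\le\nu/2$ and $V\ge1$, we obtain
\[\nu I\le\frac\nu2I+C\int\rho dV^{p-2}|\nabla w|+C\int(c_-+H)d^2V^{p-1}.\]
We have $J\le p^2I/4$ and, for every $\delta>0$, $V^{p-2}\le V^{p-1}\le\delta\rho^p\Phi^2+C_\delta$. Hence, by Young's inequality,
\[J\le C\delta\Big(Q+\int(c_-+H)G^2\Big)+C_\delta,\qquad G:=d\rho^{p/2}\Phi\in H_0^1(\omega),\]
with $C$ independent of $\delta$. By the Sobolev inequality, $\int(c_-+H)G^2\le C\int|\nabla G|^2\le C(J+Q)$. The claim follows on taking $\delta$ small.

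\step{2}{Conclusion.}
For $\phi\in\mathcal C_c^\infty(\omega)$, testing \eqref{ineq} with $\phi^2$ and using Young's inequality gives
\begin{equation}\label{phi}
\int(c_\lambda w+tc_+)\phi^2\le\int\Big(\frac{|\nabla\phi|^2}{\nu\rho}+H\phi^2\Big).
\end{equation}
Assume by contradiction that $Q_n\to\infty$ along a sequence $(\lambda_n,t_n,w_n)$ with $\lambda_n\to\lambda>0$, and let $\Psi_n=\Phi_n/\sqrt{Q_n}$. Then $\int\rho^p\Psi_n^2=1$ and, by Step 1, $\int\rho^pd^2|\nabla\Psi_n|^2\to0$. Up to a subsequence, $\Psi_n$ converges in $L^2_{loc}(\omega)$ to a constant $\kappa\ge0$. If $\kappa=0$, then $\int\rho^pd^2\Psi_n^2\to0$, because $d$ is small near $\partial\omega$. This contradicts Lemma \ref{hardy}. Hence $w_n/Q_n^{1/p}\to\kappa^{2/p}>0$ in $L^p_{loc}(\omega)$.

Dividing \eqref{phi} by $Q_n^{1/p}$, we find $\int c_\lambda\phi^2\le0$ for all $\phi\in\mathcal C_c^\infty(\omega)$. So $c_\lambda\le0$ a.e. in $\omega$, which is impossible since $c_+\not\equiv0$ in $\omega$ and $c_+c_-\equiv0$. Thus $Q$ is bounded. Then \eqref{phi}, with $\phi$ such that $c_+\phi\not\equiv0$, bounds $t$.
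\end{proof}

\begin{lemma}\label{trunc}
Let $u\in Y$ vanish on $\partial\Omega$ and let $k\ge0$. If $\A u\le f$ in $\{u>k\}$ and $\|f\|_s\le\eps_0$, then $u\le k+2L$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{comp} to $u$ and $U_f$ in $\{u>k\}$, and recall that $|U_f|<L$.
\end{proof}

\begin{prop}\label{apriori}
There exists $\Lambda_*>0$ with the following property. Let $m\ge0$ and $0<\Lambda_1\le\Lambda_2$. Assume either \eqref{M1}, or \eqref{M2} and $\Lambda_2\le\Lambda_*$. Then $t+\max u$ is bounded over all solutions $u\ge-m$ to \eqref{Pt} with $\lambda\in[\Lambda_1,\Lambda_2]$ and $t\ge0$.
\end{prop}

\begin{proof}
The function $w=u+m$ satisfies \eqref{ineq} in each $\omega_i$, with $\nu=\mu_1$ and $H=|h|+\Lambda_2mc_+$. Here $\rho=1$ under \eqref{M1} and $\rho=\rho_i$ under \eqref{M2}. In particular, $t$ is bounded.

\medbreak\noindent\textit{Case \eqref{M1}.} By Proposition \ref{Lp}, $u^+$ is bounded in $L^p(\{c_+>0\})$ for every $p<\infty$. For $k\ge1$, let $f=c_+(\lambda u+t)\chi_{\{u>k\}}$. Then $0\le f\le Cc_+(u^+)^2/k$ and, since $s<q$, we get $\|f\|_s\le C/k$. Lemma \ref{trunc} with a fixed large $k$ gives the bound.

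\medbreak\noindent\textit{Case \eqref{M2}.} Now $\mu^+u^+$ is bounded in $L^p(\Omega)$ for every $p<\infty$. Let $\mathcal G$ be the Green operator of $-\Delta$ in a ball containing $\overline\Omega$, acting on functions extended by zero. With $s^*=Ns/(N-s)>2s$, we have
\[\|\mathcal Gg\|_\infty+\|\nabla\mathcal Gg\|_{s^*}\le C_0\|g\|_s.\]
We set $\Lambda_*=1/(4C_0\|c_+\|_s)$.

Assume by contradiction that $M_n=\max u_n\to\infty$ along a sequence $(\lambda_n,t_n,u_n)$. Define
\[D_n=\{u_n>M_n/2\},\qquad b_n=M_n\mu^+\chi_{D_n},\qquad f_n=\lambda_nc_++\frac{t_nc_++h^+}{M_n}.\]
As $b_n\le2\mu^+u_n^+$, the sequence $b_n$ is bounded in every $L^p(\Omega)$. Moreover $|\{b_n>0\}|\to0$, since $\{b_n>0\}\subset\{0<\mu<\delta\}\cup\{b_n\ge\delta M_n\}$ for all $\delta>0$. Hence $b_n\to0$ in every $L^p(\Omega)$, $p<\infty$. Since $s^*>2s$ and $\|f_n\|_s\le1/(4C_0)+o(1)$, the map
\[g\mapsto f_n+b_n|\nabla\mathcal Gg|^2\]
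is a contraction of $\{\|g\|_s\le1/(3C_0)\}$ into itself for large $n$. Let $g_n\ge0$ be its fixed point, and put $v_n=M_n\mathcal Gg_n$. Then $0\le v_n\le M_n/3$ and, in $D_n$, we have $-\Delta v_n=M_nf_n+\mu^+|\nabla v_n|^2$. Therefore
\[\A v_n\ge c_+(\lambda_nM_n+t_n)\ge\A u_n\quad\text{in }D_n.\]
Lemma \ref{comp} yields $M_n\le M_n/2+M_n/3$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{S4}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Let $0<\lambda<\Lambda:=\min\{\Lambda_0,\Lambda_*\}$. By Proposition \ref{apriori} with $m=L$, Corollary \ref{two} applies to $\OO=[0,R[\,\times\{\|u\|_\infty<R\}$ for large $R$. This gives two solutions.

It remains to bound from above, under \eqref{M1}, all the solutions to \eqref{P} with $\lambda\in[\Lambda_1,\Lambda_2]$. Let $\nu=\mu_1/2$, and set $\Gamma(y)=y+1/\nu$ for $y\ge0$ and $\Gamma(y)=e^{\nu y}/\nu$ for $y\le0$. Then
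\[0<\Gamma'\le1,\qquad\Gamma''\le\nu\Gamma',\qquad|y\Gamma'(y)-\Gamma(y)|\le1/\nu.\]
So $w=\Gamma(u)\ge u^+$ satisfies \eqref{ineq} in each $\omega_i$, with $\rho=1$, $t=0$ and $H=|h|+(\Lambda_2c_++c_-)/\nu$. We conclude as in the first case of Proposition \ref{apriori}.
\end{proof}

\begin{remark}
As in \cite{DFJ}, this upper bound does not need the solvability of $(P_0)$. Fix one solution $u_*$ to some $(P_{\lambda_*})$, if there is any. Then use Lemma \ref{trunc} with $h$ replaced by $h+\lambda_*c_+u_*$ and with $f=c_+(\lambda u-\lambda_*u_*)\chi_{\{u>k\}}$.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
The preceding proof gives solutions $u_1$, $u_2$ with $|u_1|<L$, $\min u_2>-L$ and $\max u_2>L$. The change $u\mapsto-u$ replaces $(\mu,h,u_0)$ by $(-\mu,-h,-u_0)$. Hence there is also a solution $u_3$ with $\min u_3<-L$.
\end{proof}

For Theorem \ref{th2} we need the following lower bound.

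\begin{lemma}[{\cite[Lemma 3.1]{DJ}, see \cite[Lemma 5.1]{DF}}]\label{lower}
Let $a,f\in L^q(\Omega)$ and $\mu_1>0$. There exists $M>0$ such that every $v\in Y$ with $v\ge0$ on $\partial\Omega$ and $-\Delta v\ge av+\mu_1|\nabla v|^2+f$ in $\Omega$ satisfies $\min v>-M$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
If $u_1\not\equiv u_2$ are solutions, then $\beta=(u_1+u_2)/2$ satisfies
\[\A\beta=\lambda c_+\beta+\tfrac\mu4|\nabla(u_1-u_2)|^2,\]
so it is an upper solution which is not a solution. Conversely, let such a $\beta\in Y$ be given.

\step{1}{There exist $\eps>0$ and $\gamma\in Y\cap H_0^1(\Omega)$ with $\A\gamma\ge c_+(\lambda\gamma+\eps)$.}
By Lemma \ref{ops}, the equation $\A\beta_1=\lambda c_+\beta$ has a solution. By Lemma \ref{comp}, $\phi:=\beta-\beta_1\ge0$, and $\phi\not\equiv0$ because $\beta$ is not a solution. We claim that $\phi>0$ a.e. Indeed, $-\Delta\phi+c_-\phi\ge-b|\nabla\phi|$ with $b=\|\mu\|_\infty|\nabla(\beta+\beta_1)|\in L^2(\Omega)$. Testing with $\zeta^2/(\phi+\eta)$, where $\zeta\in\mathcal C_c^\infty(\Omega)$, shows that $\nabla\ln(1+\phi/\eta)$ is bounded in $L^2_{loc}(\Omega)$ as $\eta\to0^+$. If $\phi$ vanished on a set of positive measure, Poincar\'e's inequality would bound $\ln(1+\phi/\eta)$ in $L^2_{loc}(\Omega)$, forcing $\phi\equiv0$.

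We can thus choose $\eta>0$ such that $f=(\lambda L+1)c_+\chi_{\{\phi<\eta\}}$ satisfies $\|f\|_s\le\eps_0$. For $\gamma=\theta\beta_1+(1-\theta)U_f$, Lemma \ref{ops} gives
\[\A\gamma-\lambda c_+\gamma\ge c_+\min\{1-\theta,\ \theta\lambda\eta-(1-\theta)\lambda L\}.\]
The minimum is positive for $\theta<1$ close to $1$.

\step{2}{Conclusion.}
For $\tau\in[0,1]$, let $F_\tau(u)=\lambda c_+(\tau u+(1-\tau)\gamma)$. If $\A u=F_\tau(u)+tc_+$ with $t\ge0$, then by Lemma \ref{ops}, ii), the function $v=\min\{u,0\}$ satisfies
\[-\Delta v\ge\lambda c_+v+\mu_1|\nabla v|^2-|h|-\lambda c_+|\gamma|.\]
By Lemma \ref{lower}, $\min u>-M$ with $M$ independent of $\tau$ and $t$. Let
\[\mathcal U=\{u\in X:\ -M<u<\gamma+\eps/\lambda\text{ on }\overline\Omega\}.\]
A solution $u\in\overline{\mathcal U}$ to $\A u=F_\tau(u)$ satisfies $\A u\le c_+(\lambda\gamma+\eps)\le\A\gamma$. Hence $u\le\gamma$, and so $u\in\mathcal U$. For $\tau=0$ the equation has a solution by Lemma \ref{ops}, iv), and it lies in $\mathcal U$ by Lemma \ref{comp}. Lemma \ref{index} now gives $\deg(F_1,\mathcal U)=\deg(F_0,\mathcal U)=1$.

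On the other hand, by Proposition \ref{apriori} with $\omega_1=\Omega$ and $m=M$, the solutions $(t,u)$ to \eqref{Pt} form a bounded set. So the degree of $F_1$ on a large ball is $0$. There is thus one solution in $\mathcal U$ and another one outside $\overline{\mathcal U}$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{S5}

Fix points $y_j\in\partial\Omega$, $j\ge1$, with $R_j:=\inf_{k\ne j}|y_j-y_k|>0$. For radii $0<r_j\le R_j/100$ to be chosen, with $r_j\to0$, we set
\[x_j=(1-4r_j)y_j,\qquad B^j=B_{r_j}(x_j),\qquad\omega=\bigcup_jB^j.\]
The balls $B_{3r_j}(x_j)$ are disjoint and contained in $\Omega$. Here $\A u=-\Delta u-\chi_\omega(|\nabla u|^2+1)$. The functions
\[P_k(x)=\frac{(y_k^*-x)\cdot y_k}{|x-y_k^*|^N},\qquad y_k^*=(1+r_k)y_k,\]
are positive and harmonic near $\overline\Omega$. Since $N\ge3$, we have
\begin{equation}\label{poisson}
P_k\ge7^{-N}r_k^{1-N}\ge7^{-N}r_k^{-2}\quad\text{on }S_k:=\partial B_{2r_k}(x_k).
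\end{equation}
For $j\ne k$ and $x\in B^j$ we have $|x-y_k^*|\ge R_j/2$, so that $P_k+|\nabla P_k|\le C(N)R_j^{-N}$ in $B^j$.

\step{1}{There exists $C_1=C_1(N)$ with the following property. If $0\le u\in Y$ is superharmonic in $\Omega$, harmonic outside $\overline\omega$, and $-\Delta u\ge u+|\nabla u|^2$ in $B^k$, then $u\le C_1P_k$ on $S_k$.}
Testing with $\phi^2$ gives $\int u\phi^2\le\int|\nabla\phi|^2$ for $\phi\in\mathcal C_c^\infty(B^k)$. Hence $\inf_{B^k}u\le Cr_k^{-2}$, and by the minimum principle $\min_{S_k}u\le Cr_k^{-2}$. Harnack's inequality in the annulus $\{r_k<|x-x_k|<3r_k\}$ gives $\max_{S_k}u\le Cr_k^{-2}$. We conclude by \eqref{poisson}.

\step{2}{Choice of the radii.}
Choose $a_j\ge1$, depending only on $N$ and $R_j$, such that $1+C_1(P_k+|\nabla P_k|)\le a_j$ in $B^j$ for all $k\ne j$. Let
\[g=\sum_j(1+a_j+a_j^2)\chi_{B^j},\]
and let $\psi\ge0$ be the Newtonian potential of $g$. Denote by $\eps_1$ the constant of Lemma \ref{index}, ii), for the data $\mu\equiv1$, $h\equiv c_-\equiv0$. Taking the $r_j$ small makes $\|g\|_{2N}$ as small as we wish. We may therefore assume that
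\[\psi+|\nabla\psi|\le1\ \text{ in }\Omega,\qquad\|g\|_s\le\eps_1/8.\]
For $\|f\|_s\le\eps_1/4$, the problem $-\Delta W=|\nabla W|^2+2|\chi_\omega+f|$ has a solution with $0\le W<1$. Theorem \ref{BMP}, applied to $-W/2$ and $W/2$, gives a solution to $\A u=f$ with $|u|<1/2$. Thus $(P_0)$ has a solution, $L<3/2$, and we can take $\eps_0=\eps_1/4$ in Lemma \ref{index}.

\step{3}{A truncated problem.}
Fix $k$ and define
\[F(u)=u^+\chi_{B^k}+\sum_{j\ne k}\min\{u^+,a_j\}\chi_{B^j}.\]
We have $0\le F(u)\le g$ outside $B^k$, and in the whole of $\Omega$ if $u\in\overline\B$. The solutions to $\A u=F(u)+t\chi_{B^k}$, $t\ge0$, are superharmonic and hence non-negative. Proposition \ref{Lp} in $B^k$ bounds $t$ and $\|u\|_{L^{2s}(B^k)}$. In $\{u>m\}$, with $m\ge1$, we have
\[\A u\le f:=g+(u+t)\chi_{B^k\cap\{u>m\}},\qquad\|f\|_s\le\eps_0/2+C/m.\]
By Lemma \ref{trunc}, the solutions $(t,u)$ form a bounded set. Proposition \ref{degree} then provides a solution $u_k$ to $\A u=F(u)$ with $\|F(u_k)\|_s>\eps_0$. Hence $\|u_k\|_{L^s(B^k)}>\eps_0/2$, and
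\[\|u_k\|_\infty\ge\frac{\eps_0}2|B^k|^{-1/s}\to\infty\quad\text{as }k\to\infty.\]

\step{4}{The function $u_k$ solves $(P_1)$.}
Let $v=C_1P_k+\psi$ and $D=\Omega\setminus\overline{B_{2r_k}(x_k)}$. For $j\ne k$ we have $v\le a_j$ and $|\nabla v|\le a_j$ in $B^j$. Hence
\[\A v\ge\sum_{j\ne k}a_j\chi_{B^j}\ge\A u_k\quad\text{in }D.\]
By Step 1, $u_k\le v$ on $\partial D$. Lemma \ref{comp} gives $u_k\le v\le a_j$ in $B^j$ for all $j\ne k$. Thus $F(u_k)=\chi_\omega u_k$, and the proof is complete.\qed

\section{Proof of Theorem \ref{th4}}\label{S6}

In this section $\mu\ge0$. We define
\[\F:=\{f\in L^s(\Omega):\ \A v\ge f\text{ in }\Omega\text{ for some }v\in Y\}.\]
By Lemma \ref{ops}, iv), $\F$ is the set of those $f$ for which $\A u=f$ has a solution. In particular $t^*=\sup\{t:tc_+\in\F\}$, and $t^*>0$ by Lemma \ref{index}.

\begin{lemma}\label{closure}
Let $\theta\in\,]0,1[$.
\begin{itemize}
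\item[i)] Let $v\in Y$ and $f,g\in L^s(\Omega)$ satisfy $\A v\ge f$ and $\|(g-\theta f)^+\|_s\le(1-\theta)\eps_0$. Then $\A\tilde v\ge g$ for some $\tilde v\in Y$ with $\|\tilde v\|_\infty\le\|v\|_\infty+L$.
\item[ii)] If $f\in L^s(\Omega)$, $f_n\in\F$ and $\|(f-f_n)^+\|_s\to0$, then $\theta f\in\F$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), take $\tilde v=\theta v+(1-\theta)U_e$ with $e=(g-\theta f)^+/(1-\theta)$. For ii), apply i) to $f_n$ and $g=\theta f$, with $n$ large.
\end{proof}

Assume now that $t^*<+\infty$.

\begin{definition}
A number $K>t^*$ is \textit{resonant} if there exist $\lambda_n\to0^+$, $t_n\ge0$ and solutions $u_n>-L$ to $(P_{\lambda_n,t_n})$ such that $\lambda_n\max u_n+t_n=K$.
\end{definition}

\begin{prop}\label{countable}
The set of resonant numbers is at most countable.
\end{prop}

\begin{proof}
For each resonant $K$ we fix a sequence as in the definition and put $z_n=\lambda_nu_n+t_n$. Then
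\[\A u_n=c_+z_n,\qquad t_n-\lambda_nL\le z_n\le K.\]
In particular $(t_n-\lambda_nL)c_+\in\F$, so $t_n\le t^*+o(1)$. Since $\mu\ge0$, we have $-\Delta z_n\ge-C(c_++c_-+|h|)$. Testing with $(K-z_n)\phi^2$, $\phi\in\mathcal C_c^\infty(\Omega)$, bounds $z_n$ in $H^1_{loc}(\Omega)$. Passing to a subsequence, $z_n\to z$ a.e., with $0\le z\le K$. We set
\[E=E_K:=\{z=K\}.\]

\step{1}{If $\kappa>K$, then $\kappa c_+\chi_E\notin\F$.}
Suppose the contrary, and let $\theta=K/\kappa$. Choose $\eta\in\,]0,K-t^*[$ so small that
\[K\|c_+\chi_{\{K-\eta\le z<K\}}\|_s<(1-\theta)\eps_0,\]
and put $D_n=\{x\in\Omega:z_n>K-\eta\}$. We have $\limsup\chi_{D_n\setminus E}\le\chi_{\{K-\eta\le z<K\}}$ a.e. Hence, by Fatou's lemma, $K\|c_+\chi_{D_n\setminus E}\|_s\le(1-\theta)\eps_0$ for large $n$. Lemma \ref{closure}, i), provides $v_n\in Y$ with $\sup_n\|v_n\|_\infty<\infty$ and
\[\A v_n\ge Kc_+\ge\A u_n\quad\text{in }D_n.\]
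For large $n$ we have $t_n<K-\eta$. Hence $\overline{D_n}\subset\Omega$ and $u_n=\max u_n-\eta/\lambda_n>0$ on $\partial D_n$. Lemma \ref{comp} gives $\eta/\lambda_n\le2\|v_n\|_\infty$, which is absurd.

\step{2}{If $K<K'$ are resonant, then $\|c_+\chi_{E_K\setminus E_{K'}}\|_s>\eps_0/(2K')$.}
We mark with a prime the objects associated with $K'$. Assume by contradiction that $f=2K'c_+\chi_{E\setminus E'}$ satisfies $\|f\|_s\le\eps_0$. Let $a=(K+K')/2$ and fix $\theta\in\,]0,1[$ with $\theta^2a>K$.

We have $c_+z_n'\in\F$ and $c_+z_n'\to c_+z'$ in $L^s(\Omega)$. By Lemma \ref{closure}, ii), there exists $v\in Y$ with $\A v\ge\theta c_+z'$. We also set
\[v_n=\frac12(U_f+u_n'),\qquad C_n=\frac{a-t_n'}{2\lambda_n'},\]
and note that $C_n>0$ for large $n$. Applying Lemma \ref{ops} to $\min\{v+C_n,v_n\}$, we see that $\F$ contains
\[g_n:=\begin{cases}\theta c_+z'&\text{in }\{v+C_n\le v_n\},\\[2pt] K'c_+\chi_{E\setminus E'}+\frac12c_+z_n'&\text{in }\{v+C_n>v_n\}.\end{cases}\]
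Observe that
\[v_n-(v+C_n)=\frac{z_n'-a}{2\lambda_n'}+\frac12U_f-v,\]
where $\frac12U_f-v$ is a fixed bounded function. Let $x$ be a point at which $z_n'(x)\to z'(x)$. If the first case in the definition of $g_n(x)$ occurs infinitely often, then $z'(x)\ge a$, so $g_n(x)\ge\theta ac_+(x)$ for those $n$. If the second case occurs infinitely often, then $z'(x)\le a<K'$. Hence $x\notin E'$, and $g_n(x)\ge K'c_+(x)\chi_E(x)-o(1)$ for those $n$. Therefore
\[\liminf_{n\to\infty}g_n\ge\theta ac_+\chi_E\quad\text{a.e. in }\Omega.\]
Since $|g_n|\le Cc_+$, dominated convergence gives $\|(\theta ac_+\chi_E-g_n)^+\|_s\to0$. By Lemma \ref{closure}, ii), $\theta^2ac_+\chi_E\in\F$. This contradicts Step 1.

\step{3}{Conclusion.}
For each integer $b$, the functions $c_+\chi_{E_K}$ with $K\le b$ resonant are at mutual distances greater than $\eps_0/(2b)$ in $L^s(\Omega)$. As this space is separable, there are at most countably many such $K$.
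\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
We first prove ii). Otherwise, along a subsequence, $\lambda_n\max u_n\le t$ for some $t<t^*$. Then $\A u_n\le tc_+$, and Lemma \ref{comp} gives $u_n\le U_{tc_+}$. This contradicts $\max u_n\to+\infty$.

To prove i), let $K>t^*$ be non-resonant. There exists $\Lambda_K\in\,]0,\min\{\Lambda_0,K/L\}[$ such that, for $0<\lambda\le\Lambda_K$, no solution $u>-L$ to \eqref{Pt} satisfies $\lambda\max u+t=K$. Corollary \ref{two} thus applies to
\[\OO=\{(t,u)\in[0,+\infty[\times X:\ \min u>-L,\ \ \lambda\max u^++t<K\}.\]
It gives solutions $u_{\lambda,1}\in\B$ and $u_{\lambda,2}$ with
\[L\Lambda_0<\lambda\max u_{\lambda,2}<K.\]
By Proposition \ref{countable}, we can choose non-resonant numbers $K_j\to t^*$, and we may assume that $\Lambda_{K_j}$ decreases to $0$. Using $K_j$ for $\lambda\in\,]\Lambda_{K_{j+1}},\Lambda_{K_j}]$, we obtain $\limsup\lambda\max u_{\lambda,2}\le t^*$. By ii), the limit exists and equals $t^*$. Finally, $u_{\lambda,1}\to u_0$ in $X$, by the compactness of $\K$ and the uniqueness for $(P_0)$.
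\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
Let $B$ be the ball in \eqref{ball}, and note that $c_-=0$ in $B$. Fix $\phi\in\mathcal C_c^\infty(B)$, $\phi\not\equiv0$. If $\A u=tc_+$ has a solution, then testing with $\phi^2$ and using Young's inequality gives
\[t\int_Bc_+\phi^2\le\int_B\Big(\frac{|\nabla\phi|^2}{\eta}-h\phi^2\Big).\]
Hence $t^*<+\infty$, and Theorem \ref{th4} applies.
\end{proof}

\end{document}
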